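# A short proof of the four-branch-point theorem for genus zero tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ and $M$ be finite extensions of $K=\mathbb C(t)$ such that $L\otimes_KM$ is a field of genus zero. Larsen and Shi proved, with computer assistance, that one of $L$ and $M$ is ramified over at most four places of $K$. We give a short proof by hand, uniform in the degrees. It shows more: an extension of smallest degree among the two always has at most four branch points.

## 1. Introduction

We identify the places of $K=\mathbb C(t)$ with the points of $\mathbb P^1(\mathbb C)$. A *branch point* of an extension of $K$ is a point over which it is ramified.

**Theorem.** *Let $L$ and $M$ be finite extensions of $K$, of degrees $\ell\le m$, such that $L\otimes_KM$ is a field of genus zero. Then $L/K$ has at most four branch points.*

### Previous results

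Larsen and Shi [LS, Theorem 1.1] proved that at least one of $L$ and $M$ has at most four branch points, and that four is optimal. This improved a bound of five, which they quote from earlier work (their reference [ILZ]) and use in their proof.

Their proof classifies the numerically possible ramification data, using a computer for $m\le31$. It then excludes one infinite family by analysing permutations, and three exceptional cases by computer searches in $S_{24}$, $S_{48}$ and $S_{120}$. They note that they lack a conceptual proof for these exceptional cases.

For very unequal degrees ($m>84\ell$ suffices), Pakovich [P1] had shown that the Galois closure of $L/K$ has genus at most one, which also gives the bound four. Kallal, Lipman and Wang [KLW] study the classification of such pairs in sufficiently large degree. I know of no earlier proof of the bound four in all degrees other than that of [LS].

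### What is new

The proof below uses no computer, no list of ramification data, no separate treatment of small degrees, and no prior bound on the number of branch points. Its main new ingredient is one linear combination of Riemann–Hurwitz formulas (Step 1). This forces $M$ to contain a non-cyclic Galois extension of $K$, which uses up three quarters of the available ramification (Step 2). Too little remains for two more branch points (Step 3).

The statement is also stronger than that of [LS]. It says which extension satisfies the bound, and that both do when $\ell=m$. The argument of [LS] does not give this as written: one case with $(\ell,m)=(8,10)$ is dismissed there because $M$ has four branch points.

The quantities $R,S,E,F$ and the estimates (2) below appear in [LS]; we derive everything we need about them. Computing the genus of a fibre product in this way goes back at least to Fried (see the introduction of [P1]). The idea of factoring a map through one of Klein's Galois covers, used in Step 2, is also known; Pakovich [P2, Theorem 1.1] gives a general form of it.

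## 2. Standard facts and notation

Write $(e,f)$ for $\gcd(e,f)$. Besides Lüroth's theorem and the Riemann–Hurwitz formula, we use three textbook facts.

**(A) Abhyankar's lemma.** Let $x$ and $y$ be places of finite extensions $L$ and $M$ of $K$, lying over the same point, with ramification indices $e$ and $f$. In any compositum $LM$, a place above both $x$ and $y$ has index $f/(e,f)$ over $x$ and index $e/(e,f)$ over $y$. If $L\otimes_KM$ is a field, there are exactly $(e,f)$ such places. Both statements follow from
$$\mathbb C((s^{1/e}))\otimes_{\mathbb C((s))}\mathbb C((s^{1/f}))\cong\mathbb C((s^{1/\operatorname{lcm}(e,f)}))^{(e,f)}.$$

**(B) Covers of the sphere.** A finite extension of a genus zero function field over $\mathbb C$ is trivial if it is unramified, and cyclic if it is ramified over at most two places. Indeed, the sphere and the twice-punctured sphere have fundamental groups $1$ and $\mathbb Z$.

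**(C) Klein's covers** [K]. Let $P_1,P_2,P_3\in\mathbb P^1$ be distinct, and let $r_1,r_2,r_3\ge2$ be integers with $\sum 1/r_i>1$. Then there is a finite Galois extension $N/K$ with non-cyclic group, which has ramification index $r_i$ over $P_i$ and is unramified elsewhere. It is given by the quotient of the sphere by a dihedral, tetrahedral, octahedral or icosahedral rotation group, followed by a Möbius transformation.

Now let $L$ and $M$ be as in the Theorem. Given $P\in\mathbb P^1$, let $x$ and $y$ run over the places of $L$ and $M$ above $P$. Denote their ramification indices by $e_x$ and $f_y$, so that $\sum_x e_x=\ell$ and $\sum_y f_y=m$. Define the non-negative integers
$$R_P=\sum_x(e_x-1),\qquad S_P=\sum_y(f_y-1),$$
$$E_P=\sum_{x,y}\bigl(f_y-(e_x,f_y)\bigr),\qquad F_P=\sum_{x,y}\bigl(e_x-(e_x,f_y)\bigr).$$
We omit the subscript when $P$ is fixed.

By (A), these are the amounts of ramification above $P$ in $L/K$, $M/K$, $LM/L$ and $LM/M$, respectively. All the fields involved have genus zero by Lüroth's theorem, so Riemann–Hurwitz gives
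$$\sum_PR_P=\sum_PF_P=2\ell-2,\qquad \sum_PS_P=\sum_PE_P=2m-2.\tag{1}$$

Since $f_y\le2(f_y-1)$ whenever $f_y>1$, at least $m-2S$ places $y$ have $f_y=1$. Each of them contributes $R$ to $F$. This and the symmetric argument give
$$F\ge(m-2S)R,\qquad E\ge(\ell-2R)S.\tag{2}$$

Finally, let $r=r_P$ be the greatest common divisor of all the $f_y$ above $P$. There are at most $m/r$ places $y$, so
$$S\ge m(1-1/r).\tag{3}$$
In particular, $S\ge m/2$ if $r>1$.

## 3. Proof of the Theorem

Suppose that $L/K$ has five distinct branch points $P_1,\dots,P_5$, and possibly others. We abbreviate the subscript $P_i$ to $i$.

### Step 1. At least three of $r_1,\dots,r_5$ exceed $1$.

Give each point of $\mathbb P^1$ the weight
$$W=F-R+2S.$$
By (1), the total weight is $4m-4$. We prove two lower bounds for $W$.

*(a) At every point, $W\ge S\geq 0$.*

There are $\ell-R$ places $x$ and $m-S$ places $y$. Since $m\ge\ell$,
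$$F\ge F-E=\sum_{x,y}(e_x-f_y)=\ell(m-S)-m(\ell-R)=mR-\ell S\ge\ell(R-S).$$
Hence $F\ge F/\ell\ge R-S$, which is (a).

*(b) If $R\ge1$ and $r=1$, then $W\ge m-1$.*

The integer $e_x-(e_x,f_y)$ counts the $e_x$-th roots of unity $\zeta$ with $\zeta^{f_y}\ne1$. As $r=1$, every $\zeta\neq1$ is counted for at least one $y$. Summing over $x$ gives $F\ge R$. Together with (2), this shows that $F\ge kR$ for $k=\max(1,m-2S)$. Therefore
$$F-R\ge(k-1)R\ge k-1\ge m-2S-1,$$
which is (b).

Each $P_i$ thus has weight at least $m/2$. If $r_i>1$, this follows from (a) and (3). If $r_i=1$, it follows from (b), since $m\ge\ell\ge2$. If three of the $r_i$ were equal to $1$, the total weight would be at least
$$3(m-1)+2\cdot\frac m2=4m-3,$$
which is too large. So we may renumber the points so that $r_1,r_2,r_3>1$.

### Step 2. Both $S_1+S_2+S_3$ and $E_1+E_2+E_3$ are at least $3m/2$.

The first bound is immediate from (3). Also, (3) and (1) give $\sum_{i=1}^3m(1-1/r_i)<2m$, that is, $\sum_{i=1}^31/r_i>1$. Let $N/K$ be the extension provided by (C).

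Since $r_i$ divides every $f_y$ above $P_i$, the extension $NM/M$ is unramified by (A), and hence trivial by (B). So $N\subseteq M$. Consequently $LN=L\otimes_KN$ is a subfield of $L\otimes_KM$, and it is Galois over $L$ with the non-cyclic group $\operatorname{Gal}(N/K)$. By (B), at least three places $x$ of $L$ ramify in $LN$.

By (A), each such $x$ lies over some $P_i$ with $i\le3$, and $r_i\nmid e_x$. For every $y$ above $P_i$ we then have $f_y\nmid e_x$, and so $(e_x,f_y)\le f_y/2$. Thus $x$ contributes at least $\sum_yf_y/2=m/2$ to $E_i$. Adding the contributions of three such places proves the second bound.

### Step 3. There is no room for $P_4$ and $P_5$.

By (1), one of $P_4,P_5$ has $F<\ell$. We work at that point. By (1) and Step 2,
$$2S\le m-4,\qquad 2E\le m-4.\tag{4}$$
By (2),
$$\ell>F\ge(m-2S)R.\tag{5}$$
Since $R\ge1$ and $m\ge\ell$, this forces $S\ge1$. Also $m-2S-2>0$ by (4). Using (2), then (5), and then $R\ge1$, we obtain
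$$E\ \ge\ (\ell-2R)S\ >\ (m-2S-2)RS\ \ge\ (m-2S-2)S.$$
But by (4),
$$(m-2S-2)S=(m-4)+(S-1)(m-4-2S)\ \ge\ m-4\ \ge\ 2E.$$
So $E>2E$, which is impossible because $E\ge0$. This proves the Theorem. $\blacksquare$

## 4. Sharpness

The following known examples are not needed for the proof. They show that the statement is best possible.

**Four cannot be lowered.** This is the Lattès example of [LS, §4]. Let $\wp$ be the Weierstrass function of a lattice $\Lambda$, and put
$$K=\mathbb C(\wp(15z)),\qquad L=\mathbb C(\wp(5z)),\qquad M=\mathbb C(\wp(3z)).$$
The degrees $9$ and $25$ are coprime, so $L\otimes_KM$ is a field of degree $225$ over $K$, namely $\mathbb C(\wp(z))$.

For $n\in\{3,5\}$, each of the four points $w\in\mathbb C/\Lambda$ with $2w=0$ can be written as $w=nz_0$ with $2z_0\ne0$. At $z_0$, the function $\wp(z)$ has local degree $1$ and $\wp(nz)$ has local degree $2$. Hence both $L$ and $M$ are ramified over all four points $\wp(w)$.

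**The extension of larger degree obeys no bound.** Let $L=\mathbb C(u)$ and $M=\mathbb C(v)$, where $t=u^2=v(v^n-1)^2$ and $n\ge1$. Then $L\otimes_KM=\mathbb C(\sqrt v)$ has genus zero. Since
$$dt/dv=(v^n-1)\bigl((2n+1)v^n-1\bigr),$$
the extension $M/K$ has $n+2$ branch points: $0$, $\infty$, and the $n$ values $\bigl(\tfrac{2n}{2n+1}\bigr)^2v$ with $v^n=\tfrac1{2n+1}$.
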